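# On the Correctness of Complex Langevin Dynamics under the Drift Criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the complex Langevin dynamics for weights $\rho=Qe^{-S}$ on $\mathbb R^d$, where $Q$ is any complex polynomial, such as a fermion determinant, and $S$ is any complex polynomial whose leading form has positive real part. We prove that every stationary distribution under which the position and the drift have finite moments of all orders gives the correct expectation of every polynomial observable. This establishes the sufficiency of the drift criterion of Nagata, Nishimura and Shimasaki for these weights in every dimension, with no assumption on ergodicity, on the spectrum, or on integration cycles. We prove the same guarantee for the time averages of a single trajectory. We also give a class of models with a complex determinant for which the criterion holds and the dynamics converges at a dimension-free rate.

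## 1 Introduction

Many problems in lattice field theory and many-body physics require computing expectations
$$\langle O\rangle=\frac1{\mathcal Z}\int_{\mathbb R^d}O(x)\rho(x)\,dx,\qquad \mathcal Z=\int_{\mathbb R^d}\rho(x)\,dx,\tag{1}$$
with a complex weight $\rho$. Importance sampling typically has a cost exponential in $d$, because of cancellations. This is the *sign problem*.

Parisi (1983) and Klauder (1983) proposed to run the Langevin dynamics for $\rho$ anyway, let it move into $\mathbb C^d$, and average the analytic continuation of $O$. The method often works, but it can also settle into an equilibrium with wrong expectations. One therefore needs a test that uses only the output of the dynamics. A standard test is the *drift criterion* of Nagata et al. (2016), which accepts the result if the distribution of the magnitude of the drift decays at least exponentially.

The justification of this test has a known gap. Fast decay is used to discard boundary terms in an integration by parts. This leads to the Schwinger–Dyson equations, which are also solved by integrals of $\rho$ over other contours (*integration cycles*) and by their linear combinations. Seiler et al. (2024, Section V) ask whether their fast-decay hypothesis, of which the drift criterion is a special case, guarantees correctness. They identify these additional solutions as the obstruction. We address the following question:

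> *If the complex Langevin dynamics has rapidly decaying tails, must it compute the integral over $\mathbb R^d$?*

**Related work.** Aarts et al. (2010) gave the formal argument for correctness, assuming that boundary terms vanish and that the dynamics is ergodic. Aarts et al. (2017) adapted it to weights with zeros. The argument of Nagata et al. (2016) uses a formal expansion in time and assumes convergence to a unique equilibrium. Salcedo and Seiler (2019) proved that in one variable the solutions of the Schwinger–Dyson equations are combinations of cycles, and Hansen et al. (2025) found numerical evidence for this in higher dimension. Aarts et al. (2013) found invariant strips in a one-variable quartic model. Cai et al. (2021) studied invariant tubes, using an inward-pointing condition and a reduction to irreducible actions; we use versions of both. Herzog and Mattingly (2015) proved power-law tails for noisy polynomial flows in the plane.

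The strongest general result we know is by Mandl et al. (2025). They prove that correctness is equivalent to the Schwinger–Dyson equations together with a family of bounds, which compare every observable with its size on $\mathbb R^d$. Mandl (2026) describes this as the only condition proved to be necessary and sufficient. From simulations that include kernels and non-polynomial weights, he concludes that the drift criterion is not sufficient in general. We show that for the weights below, without a kernel, it is sufficient.

### 1.1 Problem Setting

Let $\rho=Qe^{-S}$ with $Q$ and $S$ polynomials on $\mathbb C^d$; see Assumption 1. On $\Omega=\{z:Q(z)\neq0\}$, define the drift $b=\nabla Q/Q-\nabla S$. The *complex Langevin dynamics* is
$$dZ_t=b(Z_t)\,dt+\sqrt2\,dW_t,\tag{2}$$
where $W$ is a standard Brownian motion in $\mathbb R^d$. The solution is defined until its *lifetime*, when it leaves every compact subset of $\Omega$.

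A probability measure $\pi$ on $\Omega$ is *stationary* if the solution started from $\pi$ has infinite lifetime and has law $\pi$ at all times. Let $\sigma(z)=|z|+|b(z)|$. We call $\pi$ *light-tailed* if
$$\int\sigma^p\,d\pi<\infty\qquad\text{for all }p\ge1.$$
The moments of $|z|$ are needed for polynomials to be integrable at all. The condition on $|b|$ is weaker than the drift criterion. We call $\pi$ *correct* if $\mathcal Z\neq0$ and $\int O\,d\pi=\langle O\rangle$ for every polynomial $O$ on $\mathbb C^d$.

> **Main Result 1:** Every light-tailed stationary distribution is correct; see Theorem 8. With an admissible constant kernel, the dynamics computes the integral over one explicit cycle; see Corollary 9.

A simulation produces one trajectory, and we do not know in advance that an equilibrium exists.

> **Main Result 2:** Almost surely, if the empirical moments of $\sigma$ along a trajectory stay bounded, then its time averages converge to the values (1); see Theorem 10.

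The hypothesis can hold even when the sign problem is exponentially severe.

> **Main Result 3:** For a class of lattice models with a complex determinant, there is a light-tailed stationary distribution, and the dynamics converges to it at a rate independent of $d$; see Theorem 11.

**Organization.** Section 2 contains definitions and the cited tools. Section 3 describes light-tailed stationary distributions, and Section 4 shows that they are correct. Section 5 treats single trajectories, and Section 6 treats the lattice models. Section 7 discusses limitations. The proofs are in the appendix.

## 2 Preliminaries

### 2.1 Notation and Definitions

We write $z=x+iy$. The product $u\cdot v=\sum_ju_jv_j$ is bilinear, and $u^*v$ is the Hermitian product. A *tube* is a set $\mathbb R^d+iK$. The constants $c,C>0$ may change between lines.

With $\mathcal V=-\log|\rho|$, the Cauchy–Riemann equations turn (2) into the min-max Langevin dynamics
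$$dX_t=-\nabla_x\mathcal V\,dt+\sqrt2\,dW_t,\qquad dY_t=\nabla_y\mathcal V\,dt.$$
For such dynamics, the mixed derivatives cancel in the symmetrized Jacobian of the drift; see Cai et al. (2025). In complex notation, this is the identity
$$\operatorname{Re}(v^*Av)=v^*(\operatorname{Re}A)v\qquad\text{for complex symmetric }A.\tag{3}$$

For a continuous path $w$ in $\mathbb R^d$ with $w(0)=0$, let $\Phi^w_t(z)$ solve
$$z_t=z+\int_0^tb(z_s)\,ds+w(t)$$
up to its lifetime $\tau(z,w)$. The set $\{(z,w):\tau(z,w)>t\}$ is open for the uniform topology on paths. On this set, $\Phi_t^w$ is holomorphic and injective in $z$, and it depends continuously on $w$ together with its derivative. We write $\Phi_t$ when $w=\sqrt2W$, and $P_tO(z)=\mathbb E[O(\Phi_t(z))]$. Every uniform neighborhood of a path has positive probability.

We say that $\rho$ *splits* along $\mathbb R^d=E\oplus E^\perp$ if $\partial_u\partial_vS=0$ and $\partial_u\partial_v\log Q=0$ for all $u\in E$ and $v\in E^\perp$. Then $\rho$ is a product of two weights of the same form, and (2) decouples into their dynamics with independent noises. We call $\rho$ *irreducible* if this happens only for $E=0$ and $E=\mathbb R^d$.

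A vector $y\in\mathbb R^d$ is a *real level* if $b$ is real on $(\mathbb R^d+iy)\cap\Omega$.

### 2.2 Assumptions

We assume the following throughout.

**Assumption 1.** *The polynomial $Q$ is not identically zero. The polynomial $S$ has degree $m\ge2$, and its homogeneous part $P$ of degree $m$ satisfies $\operatorname{Re}P(x)>0$ for all $x\in\mathbb R^d\setminus\{0\}$.*

Thus $m$ is even, and $\operatorname{Re}S(x+iy)\ge c|x|^m-C$ for bounded $y$. By Cauchy's theorem, we may replace $\mathbb R^d$ in (1) by any plane $\mathbb R^d+iy$. The factors in a splitting also satisfy Assumption 1.

### 2.3 Cited Results

**Hypoellipticity** (Hörmander, 1967). Suppose the Lie algebra generated by smooth real vector fields $X_0,\dots,X_r$ spans the tangent space at every point, and $a$ is smooth. Then distributional solutions of $(\sum_{j\ge1}X_j^2+X_0+a)f=0$ are smooth.

**Integral manifolds** (Nagano, 1966). Given a Lie algebra of real-analytic vector fields, through every point passes an analytic submanifold whose tangent space, at each of its points, is the span of these fields.

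**Bochner's tube theorem** (Hörmander, 1990, Theorem 2.5.10). Every holomorphic function $f$ on a connected open tube extends holomorphically to the convex hull of the tube. This has two consequences.

- **(B1)** The extension omits every value $a$ that $f$ omits. To see this, extend $1/(f-a)$.
- **(B2)** For each compact set $A'$ in the hull, there are a compact set $A$ in the tube and a constant $C$ with $\sup_{A'}|f|\le C\sup_A|f|$ for all $f$. This follows from the open mapping theorem.

**Superposition principle** (Trevisan, 2016, Theorem 2.5). Let $\mathcal L$ be a diffusion generator on $\mathbb R^n$ whose coefficients are integrable under a probability measure $\mu$. If $\int\mathcal Lf\,d\mu=0$ for all $f\in C_c^\infty$, then the martingale problem for $\mathcal L$ has a continuous solution with all time marginals equal to $\mu$.

## 3 Properties of Light-Tailed Stationary Distributions

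The function $N(z)=1+|z|+1/|Q(z)|$ has compact sublevel sets in $\Omega$, and its moments are equivalent to those of $\sigma$. The proof of the following lemma is in Section A.1.

**Lemma 1.**
1. *There are $C,k$ such that $\sigma\le CN^k$ and $N\le C(1+\sigma)^k$ on $\Omega$.*
2. *Suppose a solution of (2) with lifetime $\tau$ satisfies $\sup_t\mathbb E[N(Z_t)^p;\,t<\tau]<\infty$ for all $p$. Then $\tau=\infty$ almost surely, and $\mathbb E\sup_{t\le T}N(Z_t)^p<\infty$ for all $T$ and $p$.*

The noise acts only in the real directions. For irreducible weights, it still spreads in all directions, except on at most one plane. The next two lemmas are proved in Sections A.2 and A.3.

**Lemma 2.** *There is at most one real level. If $\rho$ is irreducible, then $\partial_{x_1},\dots,\partial_{x_d}$ and the drift generate a Lie algebra of full rank $2d$ at every $x+iy\in\Omega$ for which $y$ is not a real level.*

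**Lemma 3.** *Let $y$ be a real level, and let $\pi$ be a light-tailed stationary distribution carried by $\mathbb R^d+iy$. Then $\mathcal Z\ne0$, and $P_tO\to\langle O\rangle$ in $L^2(\pi)$ for every polynomial $O$.*

For the remaining case, let $D\subset\Omega$ be the open set of points near which $\pi$ dominates a positive multiple of Lebesgue measure. Light tails keep entire horizontal planes away from the zeros of $Q$. We prove this in Section A.4.

**Lemma 4.** *Let $\rho$ be irreducible, and let $\pi$ be a light-tailed stationary distribution with no mass on the plane of a real level. Then $\pi(D)=1$, and $D$ is a tube. Moreover, $\Phi_t^w(z)\in D$ whenever $z\in D$ and $t<\tau(z,w)$.*

Each connected component of $D$ is therefore an invariant tube. The normalized restriction of $\pi$ to it is again light-tailed and stationary. So it suffices to study the following situation:

**(C)** *The hypotheses of Lemma 4 hold, and $D$ is connected.*

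We write $\mathcal T=\mathbb R^d+iK$ for the convex hull of $D$. The next proposition turns information about almost every starting point into information about all starting points at once. Its proof is in Section A.5.

**Proposition 5.** *Assume (C). Then $\mathcal T\subset\Omega$. Almost surely, for all $t\ge0$, the map $\Phi_t$ is defined on all of $\mathcal T$ and maps $\mathcal T$ into itself. For every compact $A\subset\mathcal T$ and every $p$,*
$$\sup_{t\ge0}\ \mathbb E\sup_{z\in A}|\Phi_t(z)|^p<\infty.\tag{4}$$

## 4 Analysis of the Stationary Expectations

To compare the dynamics with (1), we need to control $\Phi_t$ along an entire plane, uniformly in time. If $K$ contains no line, the control comes from Harnack's inequality. If $K=\mathbb R^d$ and $m\ge4$, we construct an expanding loop that contradicts (4). The proof is in Section B.1.

**Lemma 6.** *Assume (C). There are $y_0\in K$ and $r,C>0$ such that, almost surely, for all $t\ge0$ and all $z=x+iy$ with $|y-y_0|<r$,*
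$$|\Phi_t(z)|\le Ce^{C|z|}\big(1+|\Phi_t(iy_0)|\big).$$

This bound justifies the formal integration by parts. Holomorphy then replaces the usual ergodicity assumption, as we show in Section B.2.

**Lemma 7.** *Assume (C). Then $\mathcal Z\neq0$, and $P_tO\to\langle O\rangle$ locally uniformly on $\mathcal T$ for every polynomial $O$.*

Combining the cases gives our main result, which is proved in Section B.3.

**Theorem 8.** *Under Assumption 1, every light-tailed stationary distribution of (2) is correct.*

In particular, if $\mathcal Z=0$, then under every stationary distribution some moment of $\sigma$ is infinite.

A constant *kernel* is an invertible complex matrix $H$. It replaces (2) by
$$dZ_t=HH^\top b(Z_t)\,dt+\sqrt2\,H\,dW_t.$$
The process $H^{-1}Z_t$ solves (2) for the weight $\rho(H\,\cdot)$, so Theorem 8 applies to it directly.

**Corollary 9.** *Suppose $\operatorname{Re}P(Hx)>0$ for all real $x\ne0$. Then every light-tailed stationary distribution $\pi$ of the dynamics with kernel $H$ satisfies*
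$$\int O\,d\pi=\frac{\int_{\mathbb R^d}O(Hx)\rho(Hx)\,dx}{\int_{\mathbb R^d}\rho(Hx)\,dx}.$$

The cycle $H\mathbb R^d$ need not be equivalent to $\mathbb R^d$. For $\rho=e^{-z^4/4+z^2/2}$ and $H=i$, there is a light-tailed equilibrium on the imaginary axis, and it gives $z^2$ a negative mean. So the absence of a kernel matters in Theorem 8.

## 5 Analysis of a Single Trajectory

The next result needs no assumption on the initial condition or on the existence of an equilibrium. Its proof is in Section C.1.

**Theorem 10.** *Let $Z$ solve (2) from any initial distribution on $\Omega$, with lifetime $\tau$.*

1. *Almost surely on the event*
$$\Big\{\tau=\infty\ \text{ and }\ \limsup_{T\to\infty}\frac1T\int_0^T\sigma(Z_t)^p\,dt<\infty\ \text{ for all }p\Big\},$$
*we have $\mathcal Z\neq0$ and $\frac1T\int_0^TO(Z_t)\,dt\to\langle O\rangle$ for every polynomial $O$.*
2. *If $\tau=\infty$ almost surely and $\sup_t\mathbb E[\sigma(Z_t)^p]<\infty$ for all $p$, then $\mathcal Z\neq0$ and $\frac1T\int_0^T\mathbb E[O(Z_t)]\,dt\to\langle O\rangle$ for every polynomial $O$.*

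The hypothesis of part 2 holds under Assumption A of Seiler et al. (2024), for any control variable that dominates all powers of $\sigma$. Part 2 thus answers their question affirmatively for our weights.

## 6 Analysis of a Model with a Complex Determinant

Let $\alpha,g,\mu>0$, $\lambda\ge0$, and $J_{sr}=J_{rs}\ge0$. Let $M$ be a complex matrix with $(M-M^*)/(2i)\succeq\mu I$. Consider
$$S(z)=\sum_s\Big(\frac\lambda4z_s^4+\frac\alpha2z_s^2\Big)+\frac12\sum_{s<r}J_{sr}(z_s-z_r)^2,\qquad Q(z)=\det\big(M+g\operatorname{diag}(z)\big).$$
Already for $J=0$ and $M=i\mu I$, the average phase $|\int\rho|/\int|\rho|$ is exponentially small in $d$.

For small $g$, the function $\mathcal V$ is strongly convex-strongly concave on an invariant tube. There we can apply the synchronous coupling argument that Cai et al. (2025) use for the min-max Langevin dynamics. The proof is in Section C.2.

**Theorem 11.** *Let $a=4g/(\alpha\mu)$, and suppose $8g^2\le\alpha\mu^2$ and $12\lambda a^2\le\alpha$. Then the tube $\mathbb R^d+i[-a,a]^d$ is invariant and carries a light-tailed, hence correct, stationary distribution $\pi$. For every initial distribution on this tube with finite second moment, the Wasserstein distance satisfies*
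$$W_2(\operatorname{Law}(Z_t),\pi)\le e^{-\alpha t/4}\,W_2(\operatorname{Law}(Z_0),\pi).$$

## 7 Discussion

For the weights of Assumption 1, a complex Langevin equilibrium can be wrong only if it has heavy tails, either at infinity or near a zero of $Q$. Unwanted cycles and loss of ergodicity are not separate causes of error.

The hypothesis concerns the true tails. A finite simulation can miss a power-law tail with a small prefactor, and we do not bound the resulting error. We also do not claim that the condition on the drift is necessary.

Our proofs do not cover compact gauge groups, non-polynomial determinants, fractional powers of $Q$, complex noise, or kernels beyond those of Corollary 9. A quantitative version, which bounds the error by the observed tail mass, would be useful in practice.

## References

- G. Aarts, E. Seiler, I.-O. Stamatescu (2010). The complex Langevin method: When can it be trusted? arXiv:0912.3360.
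- G. Aarts, P. Giudice, E. Seiler (2013). Localised distributions and criteria for correctness in complex Langevin dynamics. arXiv:1306.3075.
- G. Aarts, E. Seiler, D. Sexty, I.-O. Stamatescu (2017). Complex Langevin dynamics and zeroes of the fermion determinant. arXiv:1701.02322.
- J. Bochnak, M. Coste, M.-F. Roy (1998). *Real Algebraic Geometry*. Springer.
- Y. Cai, S. Mitra, X. Wang, A. Wibisono (2025). On the convergence of min-max Langevin dynamics and algorithm. *COLT*.
- Z. Cai, X. Dong, Y. Kuang (2021). On the validity of complex Langevin method for path integral computations. arXiv:2007.10198.
- M. W. Hansen, M. Mandl, E. Seiler, D. Sexty (2025). The role of integration cycles in complex Langevin simulations. *Phys. Rev. D* 111.
- D. P. Herzog, J. C. Mattingly (2015). Noise-induced stabilization of planar flows I. arXiv:1404.0957.
- L. Hörmander (1967). Hypoelliptic second order differential equations. *Acta Math.* 119.
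- L. Hörmander (1990). *An Introduction to Complex Analysis in Several Variables*, 3rd ed. North-Holland.
- H. Kesten (1973). Random difference equations and renewal theory for products of random matrices. *Acta Math.* 131.
- J. R. Klauder (1983). Stochastic quantization. *Acta Phys. Austriaca Suppl.* 25.
- S. Łojasiewicz (1965). *Ensembles semi-analytiques*. IHÉS notes.
- M. Mandl (2026). Correctness criteria for complex Langevin. arXiv:2604.12388.
- M. Mandl, E. Seiler, D. Sexty (2025). Necessary and sufficient conditions for correctness of complex Langevin. arXiv:2508.14512.
- T. Nagano (1966). Linear differential systems with singularities and an application to transitive Lie algebras. *J. Math. Soc. Japan* 18.
- K. Nagata, J. Nishimura, S. Shimasaki (2016). The argument for justification of the complex Langevin method and the condition for correct convergence. arXiv:1606.07627.
- G. Parisi (1983). On complex probabilities. *Phys. Lett. B* 131.
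- R. G. Pinsky (1995). *Positive Harmonic Functions and Diffusion*. Cambridge University Press.
- L. L. Salcedo, E. Seiler (2019). Schwinger–Dyson equations and line integrals. *J. Phys. A* 52.
- E. Seiler, D. Sexty, I.-O. Stamatescu (2024). Complex Langevin: Correctness criteria, boundary terms and spectrum. arXiv:2304.00563.
- D. Trevisan (2016). Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients. *Electron. J. Probab.* 21.

## Appendix A. Proofs for the Properties of Stationary Distributions

### A.1 Proof of Lemma 1 (Moment Bounds)

**(1)** The first bound is immediate. For the second, define
$$\varphi(r)=\sup\{1/|Q(z)|:\ z\in\Omega,\ |z|\le r,\ |\nabla Q(z)|\le r|Q(z)|\}.$$
Near each zero of $Q$, the gradient inequality of Łojasiewicz (1965) gives $|\nabla Q|\ge c|Q|^\theta$ for some $\theta<1$. Hence $\varphi(r)<\infty$. The function $\varphi$ is semialgebraic, so it grows at most polynomially (Bochnak et al., 1998, Section 2.6). Since $|\nabla Q/Q|\le|b|+|\nabla S|\le C(1+\sigma)^m$, the bound follows.

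**(2)** By Itô's formula, the pair $(Z_t,1/Q(Z_t))$ solves an equation whose coefficients are polynomials in this pair. Stop the process when $N$ reaches $R$. The Burkholder–Davis–Gundy inequality and the assumed moments bound the $p$-th moment of the supremum over $[0,T]$, uniformly in $R$. Now let $R\to\infty$. ∎

### A.2 Proof of Lemma 2 (Hörmander's Condition)

Suppose $\nu\in\mathbb R^d$ and $\nu\cdot\operatorname{Im}b(x+iy)=0$ for $x$ in an open set. By rationality, this holds wherever $Q(x+iy)\neq0$. Along a generic ray, $\partial_\nu Q/Q\to0$, while $\partial_\nu S$ is a polynomial. Therefore
$$\operatorname{Im}\partial_\nu f(x+iy)=0\quad\text{for all such }x,\qquad\text{separately for }f=S\text{ and }f=\log Q.\tag{5}$$

Let $p=\operatorname{Re}P$ on $\mathbb R^d$. We also write $p[\cdot,\dots,\cdot]$ for its symmetric $m$-linear form.

**Uniqueness of the real level.** Let $y$ and $y'$ be real levels. Comparing the terms of degree $m-2$ in $x$ in (5), with $f=S$, gives $\nabla^2p(x)(y-y')=0$ for all $x$. Taking $x=y-y'$ gives $p(y-y')=0$, so $y=y'$.

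**Reduction to a submanifold.** Take the integral manifold through the given point. It is tangent to every $\partial_{x_j}$, so locally it is the product of a box in $x$ and a connected analytic submanifold $\mathcal M$ in $y$. Let $\mathsf T_y$ and $\mathsf N_y$ be the tangent and normal spaces of $\mathcal M$. The drift is tangent to the integral manifold, so (5) holds for all $y\in\mathcal M$ and $\nu\in\mathsf N_y$.

If $\dim\mathcal M=0$, then $y$ is a real level. If $\dim\mathcal M=d$, we are done. Suppose $0<\dim\mathcal M<d$. We show that $\rho$ is not irreducible.

Take a curve in $\mathcal M$ through $y$ with velocity $u$, and a normal field $\nu(s)$ along it with derivative $\nu'$. Differentiating (5) along the curve gives $\operatorname{Re}\partial_u\partial_\nu f+\operatorname{Im}\partial_{\nu'}f=0$. Differentiating (5) in $x$ gives $\operatorname{Im}\partial_u\partial_\nu f=0$. Hence
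$$\partial_u\partial_\nu f(x+iy)=-\operatorname{Im}\partial_{\nu'}f(x+iy).\tag{6}$$

**Case $m\ge4$.** Differentiate (6), with $f=S$, in $x$ along another normal vector $\tilde\nu$. The right side vanishes by (5). The top-degree terms give
$$p[u,\nu,\tilde\nu,\cdot,\dots,\cdot]=0\qquad\text{for all }u\in\mathsf T_y,\ \ \nu,\tilde\nu\in\mathsf N_y.\tag{7}$$
Take a tangent field $u(s)$ and a normal field $\nu(s)$ along any curve in $\mathcal M$. Differentiating $p[u,\nu,\dots,\nu]=0$ gives
$$p[u',\nu,\dots,\nu]+(m-1)\,p[u,\nu',\nu,\dots,\nu]=0.$$
The second term vanishes by (7), because $m-2\ge2$. The tangential part of $u'$ contributes nothing to the first term, again by (7). Choose $\nu$ equal to the normal part of $u'$ at the given point. Then $p(\nu)=0$, so $\nu=0$.

Thus $\mathsf T_y$ is constant on $\mathcal M$, and we can take $\nu'=0$ in (6). So $\rho$ splits along $\mathsf T_y\oplus\mathsf N_y$.

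**Case $m=2$.** Write $S=\frac12z\cdot Az+h\cdot z+\text{const}$ with $A$ symmetric, and let $\chi(y)=(\operatorname{Re}A)y+\operatorname{Im}h$. Then (5) says
$$(\operatorname{Im}A)\nu=0\quad\text{and}\quad\nu\cdot\chi(y)=0\qquad\text{for }\nu\in\mathsf N_y.\tag{8}$$

Consider (6) for $f=\log Q$, as an identity of rational functions of $x$. The right side is a combination of logarithmic derivatives, so it has only simple poles. For an irreducible factor $q$ of $Q$, the double pole on the left has coefficient proportional to $\partial_uq\,\partial_\nu q$. So $q$ divides this product, and by degree the product is zero. Thus $q$ is constant along $\mathsf T_y$ or constant along $\mathsf N_y$. Both conditions are closed in $y$. After shrinking $\mathcal M$, each $q$ satisfies the same alternative for all $y\in\mathcal M$.

Let $\mathsf T$ and $\mathsf N$ be the spans of all the $\mathsf T_y$ and all the $\mathsf N_y$. Each $q$ is constant along $\mathsf T$ or along $\mathsf N\supset\mathsf T^\perp$. For $\nu\in\mathsf T^\perp$, differentiating (8) along $\mathcal M$ gives $A\nu\in\mathsf T^\perp$. So $\rho$ splits along $\mathsf T\oplus\mathsf T^\perp$, and we may assume $\mathsf T=\mathbb R^d$. Then $Q$ is constant along $\mathsf N$.

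By (8), the affine field $\chi$ is tangent to $\mathcal M$. Its flow therefore preserves $\mathcal M$ locally, which gives $e^{-t\operatorname{Re}A}\mathsf N_y\subset\mathsf N$ for small $t$. Together with (8), this gives $A\mathsf N\subset\mathsf N$. So $\rho$ splits along $\mathsf N\oplus\mathsf N^\perp$, and we may assume $\mathsf N=\mathbb R^d$. Then $Q$ is constant and $A$ is real. Since $d\ge2$, an eigenvector of $A$ gives a nontrivial splitting. ∎

### A.3 Proof of Lemma 3 (The Real Level)

On the plane $\mathbb R^d+iy$, we have $b=\nabla_x\log|\rho|$. So (2) is an ordinary Langevin diffusion on $G=\{x:Q(x+iy)\neq0\}$.

Let $G_0$ be a component of $G$ with positive mass. An elliptic diffusion on a connected domain with a stationary probability is recurrent, and its invariant measure is unique up to a constant (Pinsky, 1995, Chapter 4). Hence $\pi$ is a multiple of $|\rho|\,dx$ on $G_0$.

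Suppose $G_0$ has a boundary point. Take $x_k\in G_0$ converging to it, and let $\epsilon_k=|Q(x_k+iy)|\to0$. The ball of radius $c\epsilon_k$ about $x_k$ lies in $G_0$, and $|Q|$ is comparable to $\epsilon_k$ on it. So
$$\int|Q|^{-p}\,d\pi\ge c\,\epsilon_k^{d+1-p},$$
which contradicts Lemma 1 when $p>d+1$.

Thus $G_0=\mathbb R^d$. Since $b$ is real, $\rho$ has constant phase on the plane. Therefore $\mathcal Z\ne0$ and $\int O\,d\pi=\langle O\rangle$. The semigroup is symmetric in $L^2(\pi)$, and its only invariant functions are constants. The spectral theorem gives the convergence. ∎

### A.4 Proof of Lemma 4 (The Positivity Set Is a Tube)

By Lemma 2 and hypoellipticity, $\pi$ has a smooth density off the plane of the real level. Hence $\pi(D)=1$.

**Transport of lower bounds.** Let $B,B'$ be balls. Suppose that, with probability at least $\beta$, the map $\Phi_t$ is defined on $B$, has real Jacobian at most $\Lambda$ there, and satisfies $\Phi_t(B)\supset B'$. Stationarity and a change of variables give
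$$\pi\ge a\,\mathrm{Leb}\ \text{ on }B\quad\Longrightarrow\quad\pi\ge\frac{a\beta}{\Lambda}\,\mathrm{Leb}\ \text{ on }B'.\tag{9}$$
Applying (9) to a uniform neighborhood of a given path $w$ proves that $D$ is invariant under $\Phi^w_t$.

Next let $z\in D$, and suppose the real segment from $z$ to $z+v$ lies in $\Omega$. Take $w(t)=tv/\delta$. As $\delta\to0$, the map $\Phi^w_\delta$ converges near $z$ to translation by $v$. So $z+v$ is the image of a point of $D$, and it lies in $D$.

It remains to show that $Q$ has no zero on a horizontal plane that meets $D$.

**A first point of contact.** Let $x_1+iy\in D$ for all $|y-y_1|<r$. Suppose $Q$ has a zero in the tube over this ball. On this tube, define
$$\psi(z)=|x-x_1|+\frac1{r^2-|y-y_1|^2}.$$
Its sublevel sets are compact, so $\psi$ attains its minimum over the zeros of $Q$ at some $z_0=x_0+iy_0$, with $x_0\ne x_1$. The set $G=\{\psi<\psi(z_0)\}$ lies in $\Omega$. Its horizontal slices are balls centered at $x_1$, so $G\subset D$.

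Let $e=(x_1-x_0)/|x_1-x_0|$ and $z_s=z_0+se$. Then $\psi(z_s)=\psi(z_0)-s$ for small $s$, and $\psi$ is Lipschitz near $z_0$. So there are $c,s_0>0$, which we now fix, with $B(z_s,8cs)\subset G$ for $0<s\le s_0$.

Restricting $Q$ to complex lines shows that $|\nabla Q/Q|\le\deg Q/\operatorname{dist}(z,\{Q=0\})$. With Cauchy's estimate, this gives
$$|b|\le C/s\quad\text{and}\quad|Db|\le C/s^2\qquad\text{on }B(z_s,4cs).$$

**A chain of scales.** Fix a small $\delta>0$. Consider the event that $\sqrt2W$ stays within $cs/8$ of the path $t\mapsto-te/(2\delta s)$ on $[0,\delta s^2]$. By Brownian scaling, its probability $\beta>0$ does not depend on $s$.

On this event, a trajectory from $\bar B(z_s,cs)$ stays in the union of the balls $B(z_{s'},4cs')$ with $s/2\le s'\le s$. Indeed, while it does so, the drift moves it by at most $2C\delta s\le cs/8$. Thus $\Phi_{\delta s^2}$ is within $cs/4$ of translation by $-se/2$, and its Jacobian is bounded independently of $s$. By Brouwer's theorem, the image of $\bar B(z_s,cs)$ contains $\bar B(z_{s/2},cs/2)$.

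Let $s_k=2^{-k}s_0$. By (9), there are $a,\theta>0$ such that $\pi\ge a\theta^k\,\mathrm{Leb}$ on $\bar B(z_{s_k},cs_k)$ for all $k$. On this ball, $|Q|\le Cs_k$. Hence
$$\int|Q|^{-p}\,d\pi\ge c'\,\theta^ks_k^{2d-p}\qquad\text{for all }k.$$
For large $p$ the right side is unbounded, which contradicts Lemma 1. ∎

### A.5 Proof of Proposition 5 (The Flow on the Convex Hull)

**(1) A local existence time.** Fix $T$, and let $w$ be $1/3$-Hölder on $[0,T]$, as Brownian paths almost surely are. Suppose $N(\Phi^w_t(z))\le R$ for some $t\le T$. On a ball of radius $cR^{-k}$ about this point, both $N$ and $|b|$ are bounded polynomially in $R$. Leaving this ball takes a time that is at least polynomial in $1/R$. So there is an exponent $\kappa$, depending only on $\rho$, such that
$$\tau(z,w)>\min\{t+c_wR^{-\kappa},\,T\}.\tag{10}$$

**(2) No explosion on $D$.** Let $B=B(z_0,2r)$ have closure in $D$. Define $N^*(z)=\sup_{t\le T}N(\Phi_t(z))$, with $N^*(z)=\infty$ if the lifetime is at most $T$. Fix $p>2d\kappa$. We have $\pi\ge c\,\mathrm{Leb}$ on $B$, so Lemma 1 shows that $I^p=\int_B(N^*)^p\,dz$ is almost surely finite. Fix such a path.

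Suppose the lifetime exceeds some $t\le T$ on a ball $B(z_0,r')\subset B$. On this ball, $\Phi_t$ and $1/Q(\Phi_t)$ are holomorphic, so $N(\Phi_t)^p$ is subharmonic. The sub-mean value inequality gives
$$N(\Phi_t(z))\le CI\delta^{-2d/p}\qquad\text{on }B(z_0,r'-\delta).$$
By (10), the lifetime exceeds $\min\{t+c\delta^{2d\kappa/p},T\}$ on this smaller ball, with $c$ independent of $t$ and $\delta$.

Start at $t=0$ and repeat this step $j$ times, with $\delta=r/j$. The total time gained is a constant times $j^{1-2d\kappa/p}$, which exceeds $T$ for large $j$. So the lifetime exceeds $T$ on all of $B(z_0,r)$.

Using countably many balls and times, we conclude that almost surely $\Phi_t$ is defined on $D$ for all $t$. For compact $A\subset D$, the sub-mean value inequality and stationarity give
$$\mathbb E\sup_A|\Phi_t|^p\le C\,\mathbb E\int|\Phi_t|^p\,d\pi=C\int|z|^p\,d\pi.$$

**(3) Extension to the hull.** By (B1), $Q$ has no zeros on $\mathcal T$. By Bochner's theorem, $\Phi_t$ extends to $\mathcal T$, and the extension is continuous in $t$ by (B2).

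Suppose $K\subset\{y:\nu\cdot y<a\}$. By Lemma 4, $\operatorname{Im}(\nu\cdot\Phi_t)<a$ on $D$, and by (B1) the same holds on $\mathcal T$. The open convex set $K$ is the intersection of such half-spaces, so the extension maps $\mathcal T$ into itself.

By the identity theorem, the extension satisfies the integral equation defining $\Phi_t$. So it is the flow. Finally, (B2) gives (4). ∎

## Appendix B. Proofs for the Stationary Expectations

### B.1 Proof of Lemma 6 (Growth along a Plane)

Let $E=\{e\in\mathbb R^d:K+\mathbb Re=K\}$. The outer normals of $K$ span $E^\perp$.

**(1) Either $E=0$ or $K=\mathbb R^d$.** Let $e\in E$ and $z\in\mathcal T$. The polynomial $\xi\mapsto Q(z+\xi e)$ has no zeros in $\mathbb C$, so it is constant. Thus $\partial_eQ=0$.

Let $y\in\partial K$ have outer normal $\nu$, and let $z=x+iy\in\Omega$. By Proposition 5 and continuity, $\Phi_t(z)\in\overline{\mathcal T}$ for small $t$. The imaginary part of $\Phi_t(z)$ has derivative $\operatorname{Im}b(z)$ at $t=0$. Hence
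$$\nu\cdot\operatorname{Im}b(z)\le0.$$
This also applies at $z+\xi e$ for every $\xi\in\mathbb C$. The entire function $\xi\mapsto\nu\cdot b(z+\xi e)$ is therefore constant. This gives $\partial_e\partial_\nu S=0$ on $\mathbb R^d+iy$, and hence everywhere. So $\rho$ splits along $E\oplus E^\perp$, and irreducibility proves the claim.

**(2) The case $E=0$.** Choose a basis of normals $\nu_1,\dots,\nu_d$, with $\nu_j\cdot y<a_j$ on $K$. The holomorphic functions $h_j=ia_j-\nu_j\cdot\Phi_t$ have positive imaginary part on $\mathcal T$.

Choose $B(y_0,2r)\subset K$. Harnack's gradient estimate gives $|\nabla h_j|\le C\operatorname{Im}h_j\le C|h_j|$ on the tube over $B(y_0,r)$, with $C$ depending only on $r$ and $d$. Integrating along segments gives
$$|h_j(z)|\le e^{C|z-iy_0|}\,|h_j(iy_0)|,$$
which proves the bound.

**(3) The case $K=\mathbb R^d$ and $m=2$.** Here $Q$ has no zeros, so it is constant. With $A=\nabla^2S$, we have $\Phi_t(z)-\Phi_t(0)=e^{-tA}z$. Since $\operatorname{Re}A\succ0$, identity (3) gives $\|e^{-tA}\|\le1$. The bound follows.

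**(4) The case $K=\mathbb R^d$ and $m\ge4$ is impossible.** Again $Q$ is constant. We construct a loop along which the flow expands. Repeating it has exponentially small probability but produces exponential growth, as in the mechanism for power laws of Kesten (1973).

*An outward-pointing averaged drift.* Let $e$ minimize $p=\operatorname{Re}P$ on the real unit sphere. The function $p(x)-p(e)|x|^m$ has a minimum at $e$, so $\nabla^2p(e)\succ0$.

Set $\theta=\pi/(m-1)$ and $\omega_\pm=\pm\cos\theta+i\sin\theta$. Since $m$ is even,
$$\omega_+^{m-1}+\omega_-^{m-1}=0,\qquad\omega_+^{m-2}+\omega_-^{m-2}=-2\cos\theta<0.$$
Define
$$G(\eta)=-\tfrac12\big[\nabla P(\omega_+e+\eta)+\nabla P(\omega_-e+\eta)\big].$$
Then $G(0)=0$ and $DG(0)=\cos\theta\,\nabla^2P(e)$. By (3), there is $r>0$ such that $\operatorname{Re}(\eta^*G(\eta))>0$ for $|\eta|=r$, and $\operatorname{Re}\operatorname{tr}DG>0$ for $|\eta|\le r$.

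As $R\to\infty$, we have $R^{1-m}b(R\,\cdot)\to-\nabla P$ locally in $C^1$. Fix a large $R$. Let $z_\pm=R\omega_\pm e$ and $B=\bar B(0,Rr)$, and define
$$v(\eta)=\tfrac12\big[b(z_++\eta)+b(z_-+\eta)\big].$$
Then $\operatorname{Re}(\eta^*v(\eta))>0$ on $\partial B$, and $\operatorname{Re}\operatorname{tr}Dv>0$ on $B$.

*The loop.* The vector $z_--z_+$ is real. Let $h$ be the piecewise linear path on $[0,2\delta]$ that equals $0$ on $[0,\delta]$, equals $z_--z_+$ on $[\delta+\delta^2,2\delta-\delta^2]$, and returns to $0$ at time $2\delta$. For a path $w$, set $\Psi^w(\eta)=\Phi^w_{2\delta}(z_++\eta)-z_+$. Then
$$\Psi^h(\eta)=\eta+2\delta\,v(\eta)+O(\delta^2)\qquad\text{in }C^1(B).$$
Fix a small $\delta$. There are $\Lambda>1$ and a uniform neighborhood $\mathcal U$ of $h$ such that, for all $w\in\mathcal U$,
$$\operatorname{Re}\big(\eta^*\Psi^w(\eta)\big)>|\eta|^2\ \text{ on }\partial B,\qquad|\det D\Psi^w|\ge\Lambda\ \text{ on }B.$$
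For each $\eta'\in B$, the field $\Psi^w-\eta'$ points strictly outward on $\partial B$, so it has a zero in $B$. Thus $\Psi^w(B)\supset B$.

*The contradiction.* Let $\beta>0$ be the probability of $\mathcal U$. With probability $\beta^k$, the first $k$ increments of $\sqrt2W$ over intervals of length $2\delta$ all lie in $\mathcal U$. Taking preimages backward in time gives a point whose first $k$ iterates stay in $B$. Hence, for every $n$,
$$\mathbb E\sup_{z_++B}|\det D\Phi_{2k\delta}|^n\ge(\beta\Lambda^n)^k.$$
By (4) and Cauchy's estimate, the left side is bounded in $k$. This is impossible once $\beta\Lambda^n>1$. ∎

### B.2 Proof of Lemma 7 (Convergence to the Correct Value)

Let $F_t=P_tO$. By Proposition 5, the functions $F_t$ are holomorphic on $\mathcal T$, continuous in $t$, and locally bounded uniformly in $t$. By Lemma 6 and Cauchy's estimate, $F_t$ and its first two derivatives are at most $Ce^{C|x|}$ on $\mathbb R^d+iy_0$, uniformly in $t$.

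**(1) A conserved integral.** Fix $z\in\mathcal T$. Let $\vartheta$ be the exit time of $\Phi_s(z)$ from a small ball about $z$. The Markov property gives $F_{t+s}(z)=\mathbb E[F_t(\Phi_s(z))]$.

We have $\mathbb P(\vartheta\le s)\le Ce^{-c/s}$. Also $\mathbb E|F_t(\Phi_s(z))|^2\le\mathbb E|O(\Phi_{t+s}(z))|^2\le C$. So replacing $s$ by $s\wedge\vartheta$ changes the expectation by $o(s)$. Itô's formula then gives the right derivative
$$\partial_tF_t=\Delta F_t+b\cdot\nabla F_t=\rho^{-1}\,\nabla\cdot(\rho\nabla F_t),$$
where all derivatives are holomorphic. The right side is continuous in $t$, so this is a two-sided derivative.

On $\mathbb R^d+iy_0$, the weight $\rho$ decays like $e^{-c|x|^m}$. Integrating the divergence gives
$$\int_{\mathbb R^d+iy_0}\rho F_t=\int_{\mathbb R^d+iy_0}\rho\,O=\int_{\mathbb R^d}\rho\,O\qquad\text{for all }t.\tag{11}$$

**(2) Convergence to a constant.** Let $\Phi_1'$ be an independent copy of $\Phi_1$. By stationarity,
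$$\|F_t\|^2_{L^2(\pi)}-\|F_{t+1}\|^2_{L^2(\pi)}=\frac12\int\mathbb E\big|F_t(\Phi_1(z))-F_t(\Phi'_1(z))\big|^2\,d\pi(z).$$
The norm $\|F_t\|_{L^2(\pi)}$ is nonincreasing, so both sides tend to $0$.

By Montel's theorem, every sequence of times tending to infinity has a subsequence along which $F_t\to F$ locally uniformly on $\mathcal T$. By Fatou's lemma, there is $z\in D$ for which $F(\Phi_1(z))$ is almost surely constant. By continuity and Lemma 4, $F(\Phi^w_1(z))$ equals this constant for every continuous $w$ with $\tau(z,w)>1$.

Fix one such $w$, and add to it a fast real displacement $v$ just before time $1$. Since $D$ is a tube, the modified solution survives, and its endpoint tends to $\Phi^w_1(z)+v$. So $F$ is constant on a translate of $\mathbb R^d$, and hence on $\mathcal T$.

The functions $F_t$ are bounded in $L^2(\pi)$ and have mean $\int O\,d\pi$. The constant is therefore $\int O\,d\pi$. Thus $F_t\to\int O\,d\pi$ locally uniformly on $\mathcal T$.

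**(3) Identification of the constant.** Dominated convergence in (11) gives
$$\int_{\mathbb R^d}\rho\,O=\mathcal Z\int O\,d\pi\qquad\text{for every polynomial }O.$$
If $\mathcal Z=0$, then all moments of $\rho$ vanish. The Fourier transform of $\rho$ is entire, so this would force $\rho\equiv0$. Hence $\mathcal Z\neq0$ and $\int O\,d\pi=\langle O\rangle$. ∎

### B.3 Proof of Theorem 8 (Correctness)

First let $\rho$ be irreducible. By uniqueness of solutions, the plane of a real level and its complement are both invariant. So $\pi$ is a countable mixture of light-tailed stationary distributions, each of which satisfies the hypothesis of Lemma 3 or condition (C). By Lemmas 3 and 7, we have $\mathcal Z\neq0$ and $P_tO\to\langle O\rangle$ in $\pi$-probability.

In general, write $\rho=\prod_j\rho_j$ as a product of irreducible weights on orthogonal subspaces. Each marginal of $\pi$ is light-tailed and stationary for the corresponding factor. Hence $\mathcal Z=\prod_j\mathcal Z_j\ne0$.

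Let $O=\prod_jO_j$ be a product of polynomials on these subspaces. The noises are independent, so
$$P_tO=\prod_jP_tO_j\ \longrightarrow\ \prod_j\langle O_j\rangle=\langle O\rangle\qquad\text{in }\pi\text{-probability}.$$
Since $P_tO$ is bounded in $L^2(\pi)$, we get $\int O\,d\pi=\int P_tO\,d\pi\to\langle O\rangle$. Such products span all polynomials. ∎

## Appendix C. Proofs for Trajectories and the Lattice Model

### C.1 Proof of Theorem 10 (Time Averages)

The real generator of (2) is
$$\mathcal Lf=\Delta_xf+\operatorname{Re}b\cdot\nabla_xf+\operatorname{Im}b\cdot\nabla_yf.$$
For part 1, let $\mu_T=\frac1T\int_0^T\delta_{Z_t}\,dt$. For part 2, let $\mu_T$ be the expectation of this measure. By Lemma 1, all moments of $N$ under $\mu_T$ stay bounded as $T\to\infty$. So the family is tight in $\Omega$, and $b$ and all polynomials are uniformly integrable. Let $\mu$ be any limit point. It is light-tailed.

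For $f\in C_c^\infty(\mathbb C^d)$, Itô's formula gives
$$\int_0^T\mathcal Lf(Z_t)\,dt=f(Z_T)-f(Z_0)-M_T,$$
where $M$ is a martingale with quadratic variation at most $CT$. Thus $\mathbb E[M_T]=0$, and $M_T/T\to0$ almost surely. Apply this to a countable family of test functions that is dense in the $C^2$ norm. We obtain $\int\mathcal Lf\,d\mu=0$ for all $f\in C_c^\infty(\mathbb C^d)$, simultaneously for all limit points $\mu$.

The superposition principle gives a continuous weak solution of (2) with all marginals equal to $\mu$. By Lemma 1, it never reaches a zero of $Q$. By pathwise uniqueness in $\Omega$, it is the solution started from $\mu$. So $\mu$ is stationary, and it is correct by Theorem 8.

This holds for every limit point, so $\int O\,d\mu_T\to\langle O\rangle$. ∎

### C.2 Proof of Theorem 11 (Dimension-Free Convergence)

The first condition gives $ga\le\mu/2$. On the tube, the matrix $M+g\operatorname{diag}(z)$ therefore has imaginary part at least $(\mu/2)I$. Its inverse $G$ satisfies $\|G\|\le2/\mu$, and
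$$\partial_s\log Q=gG_{ss},\qquad\partial_s\partial_r\log Q=-g^2G_{sr}G_{rs}.$$

**Invariance.** At a point of the tube with $y_s=a$, the coupling term of $S$ contributes a nonnegative amount to $\operatorname{Im}\partial_sS$. Hence
$$\operatorname{Im}b_s\le\frac{2g}\mu-\alpha a+\lambda a^3\le\frac{\alpha a}2-\alpha a+\frac{\alpha a}{12}<0.$$
The opposite inequality holds when $y_s=-a$. So the solution cannot leave the tube before its lifetime.

**Contraction.** The operator norm of an entrywise product is at most the product of the operator norms. So $\|\nabla^2\log Q\|\le4g^2/\mu^2\le\alpha/2$. Also $\operatorname{Re}\nabla^2S\succeq(\alpha-3\lambda a^2)I\succeq\frac34\alpha I$. Therefore $\operatorname{Re}Db\preceq-\frac\alpha4I$. The tube is convex, so (3) gives
$$\operatorname{Re}\big[(z-z')^*(b(z)-b(z'))\big]\le-\frac\alpha4|z-z'|^2\tag{12}$$
for all $z,z'$ in the tube.

Take $z'=0$ in (12) and apply Itô's formula to powers of $|Z_t|^2$. This shows that the lifetime is infinite, and that all moments are bounded in time for a deterministic starting point.

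By (12), two solutions driven by the same Brownian motion satisfy $|Z_t-Z_t'|\le e^{-\alpha t/4}|Z_0-Z_0'|$. So the semigroup is a strict contraction in $W_2$ on the complete space of distributions on the tube with finite second moment. Its fixed point $\pi$ is stationary and satisfies the stated bound.

By Fatou's lemma, $\pi$ has all moments. Since $|b(z)|\le C(1+|z|^3)$ on the tube, $\pi$ is light-tailed. It is correct by Theorem 8. ∎
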